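# Minimal difference partitions with arbitrary gaps: concentration and the classification of limit shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev and Yakubovich found the limit shape of uniform minimal difference partitions when the partial sums of the gaps satisfy $Q_k=qk+O(k^\beta)$ with $\beta<1$. We prove a concentration inequality that holds for every gap sequence, with absolute constants. From it we determine all limit shapes under area-preserving scalings, together with their exact domains of attraction. In particular, the Bogachev–Yakubovich theorem holds if and only if $Q_k/k\to q$, and then it holds with the optimal exponential speed $\sqrt n$. For $q>0$ we also give a necessary and sufficient condition for Gaussian fluctuations of the number of parts.

## 1. Introduction

A *gap sequence* is a sequence $(q_i)_{i\ge0}$ of nonnegative integers with $q_0\ge1$. Its partial sums $Q_k=q_0+\dots+q_{k-1}$ can be any nondecreasing sequence of positive integers. For $n\ge q_0$, let $\Lambda_n$ be the set of partitions $\lambda$ of $n$ such that
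$$\lambda_i-\lambda_{i+1}\ge q_{K-i}\qquad(1\le i\le K),$$
where $K$ is the number of parts and $\lambda_i=0$ for $i>K$. Let $\nu_n$ be the uniform measure on $\Lambda_n$, and let $Y(x)=\lambda_{\lfloor x\rfloor+1}$ be the boundary of the Young diagram. For $q\ge0$ put
$$\omega(t)=-\log(1-e^{-t}),\qquad \theta_q^2=\int_0^\infty(\omega(t)-qt)_+\,dt,\qquad f_q(x)=\Big(\frac{\omega(\theta_qx)}{\theta_q}-qx\Big)_+ .$$
Let $T_q$ be the root of $\omega(T)=qT$, with $T_0=\infty$.

### Previous results

The shapes of plain and strict partitions are classical [12]. Constant gaps were treated by Romik [10], by Comtet, Majumdar, Ouvry and Sabhapandit [5], and by DeSalvo and Pak [7]. The most general limit shape theorem I know for this model is due to Bogachev and Yakubovich [2]. It says that if
$$Q_k=qk+O(k^\beta)\quad\text{for some }q\ge0,\ 0\le\beta<1,\tag{1}$$
then for all $x_0,\varepsilon>0$,
$$\nu_n\Big(\sup_{x\ge x_0}\big|n^{-1/2}Y(x\sqrt n)-f_q(x)\big|>\varepsilon\Big)\to0.\tag{2}$$
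They bound this probability by $\exp(-cn^{1/2-\delta})$ for each $\delta>0$. In [2, §6.2] they conjecture that the limit shape persists in a random-gap model for which their error bound is only of order $k/\log k$.

Gaussian fluctuations are known for plain partitions [9] and strict partitions [13]. For constant gaps, the law of the number of parts is computed in [4]. Dai and Su [6] study second-order fluctuations of minimal difference partitions.

### What is new

- Theorem 1 gives concentration with no hypothesis on the gaps.
- Theorem 2 determines exactly which gap sequences have a limit shape, and what the shape is.
- Corollary 3 replaces (1) by a necessary and sufficient condition and removes the loss $\delta$. This proves the conjecture of [2].
- Theorem 4 gives an exact criterion for Gaussian fluctuations.

I have not had access to the text of [6]. In Theorem 4 I therefore claim only the exact criterion as new, and not the Gaussian limit for regular gaps.

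## 2. Results

Write $\|\cdot\|$ for the norm of $L^1(0,\infty)$, and put
$$h(t)=-\omega'(t)=\frac1{e^t-1},\qquad J(T)=\int_0^Tth(t)\,dt .$$
Set $Q(x)=Q_{\lceil x\rceil}$ for $x>0$ and $Q(x)=0$ for $x\le0$. The function $s(x)=\int_0^xQ$ is convex. Consider the completed graph
$$\Gamma=\{(\kappa,R):\ \kappa>0,\ Q(\kappa)\le R\le Q(\kappa+)\}.$$
For a point of $\Gamma$, define $z>0$ and $T$ by
$$e^{-z\kappa}+e^{-zR}=1,\qquad T=z\kappa,$$
so that $zR=\omega(T)$. This is a continuous version of the equation for the most likely length in [2, §3.1]. For real $k>0$ and $x>0$ put
$$\Phi_k(x)=\mathbf 1_{x<k}\int_x^kh(zy)\,dy,\qquad F(x)=Q(\kappa-x)+\Phi_\kappa(x).$$
The area of $F$ is $s(\kappa)+m$, where $m=\|\Phi_\kappa\|=J(T)/z^2$.

As the point moves along $\Gamma$, the number $z$ decreases strictly and continuously. Hence $F$ and $m$ increase, and the area of $F$ increases strictly and continuously from $0$ to $\infty$. Each real $n>0$ therefore determines exactly one point with
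$$s(\kappa)+m=n .$$
We write $\kappa_n,R_n,z_n,T_n,m_n,F_n$ for the corresponding quantities and often drop the index. Finally, let $\ell=\ell_n=\min(\kappa,1/z)$.

**Theorem 1.** There are absolute constants $C,c>0$ such that, for every gap sequence, every $n\ge q_0$ and every $0<\varepsilon\le1$,
$$\nu_n\big(\|Y-F_n\|>\varepsilon m_n\big)\le Cn^4e^{-c\varepsilon^2\ell_n}.$$
If $\log Q_k=o(k)$, then $\ell_n/\log n\to\infty$, and so $\|Y-F_n\|/n\to0$ in probability.

Call a nonincreasing probability density $f$ on $(0,\infty)$ a *limit shape* if, for some $a_n\to\infty$,
$$\big\|\tfrac{a_n}nY(a_n\,\cdot)-f\big\|\to0\quad\text{in probability.}$$
Thus no area may be lost in the limit. By Scheffé's lemma, pointwise convergence in probability to $f$ is enough.

We use convergence of types in the following form. If probability densities $g_n$ and $\zeta_ng_n(\zeta_n\,\cdot)$ both converge in $L^1$, then $\zeta_n$ stays in a compact subset of $(0,\infty)$, and the two limits are rescalings of each other. In particular, a limit shape is unique up to rescaling.

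Put $x_n=s^{-1}(n)$ and $\Delta(x)=s(x)/Q(x)$.

**Theorem 2.** A gap sequence has a limit shape if and only if one of the following holds.

**(a)** $Q_k/k\to q\in[0,\infty)$. The shape is $f_q$, with $a_n=\sqrt n$.

**(b)** $Q_k/k\to\infty$, and $Q$ is regularly varying with index $\alpha\in[1,\infty)$. The shape is $(\alpha+1)(1-x)_+^\alpha$, with $a_n=x_n$.

**(c)** As $x\to\infty$,
$$\frac{Q(x-t\Delta(x))}{Q(x)}\to e^{-t}\ \text{ for all }t>0,\qquad\text{and}\qquad \frac{x}{\Delta(x)}=o(\log Q(x)).$$
The shape is $e^{-x}$, with $a_n=\Delta(x_n)$.

For example, $q_i=i+1$ gives the parabola $3(1-x)_+^2$, and $Q_k=\lceil e^{(\log k)^2}\rceil$ gives $e^{-x}$. The sequence $Q_k=\lceil e^{\sqrt k}\rceil$ has no limit shape, although Theorem 1 still describes its typical diagram.

**Corollary 3.** Fix $q\ge0$. Then (2) holds for all $x_0,\varepsilon>0$ if and only if $Q_k/k\to q$. In that case the probability in (2) is at most $e^{-c\sqrt n}$ for all large $n$, with $c=c(q,x_0,\varepsilon)>0$.

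The speed $\sqrt n$ is optimal, since every nonempty event has probability at least $1/|\Lambda_n|\ge e^{-\pi\sqrt{2n/3}}$.

**Theorem 4.** Suppose $Q_k/k\to q\in(0,\infty)$. The following are equivalent.

**(i)** For some constants $c_n$, the variable $(K-c_n)/n^{1/4}$ has a nondegenerate normal limit under $\nu_n$.

**(ii)** For every real $y$, $\ \big(Q(x+y\sqrt x)-Q(x)\big)/\sqrt x\to qy$ as $x\to\infty$.

If they hold, then
$$\sqrt{z_n}\,(K-\kappa_n)\Rightarrow N\Big(0,\ \frac1{q+h(T_q)}-\frac{T_q^2}{2\theta_q^2}\Big).$$
Moreover, the process $\sqrt{z_n}\,(Y-F_n)(t/z_n)$, $0<t<T_q$, converges in finite-dimensional distributions to a centred Gaussian process with covariance
$$q+h(\max(t,t'))-\frac{\chi(t)\chi(t')}{2\theta_q^2},\qquad\chi(t)=th(t)+\omega(t).$$

Condition (1) implies (ii) when $\beta<1/2$. It does not when $\beta=1/2$, as $Q_k=\lceil\sqrt k\rceil^2$ shows.

## 3. Proof of Theorem 1

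All constants in this section are absolute. Put $w(t)=-t^2h'(t)=(t/2)^2/\sinh^2(t/2)$. Both $th(t)$ and $w(t)$ decrease from $1$ to $0$, and
$$th(t)\le e^{-t/2},\qquad w(t)\le Ce^{-t/2},\qquad \omega(t)\le\log(1+1/t).$$
Also $\frac12\min(t,1)\le J(t)\le2\min(t,1)$, so
$$\ell/2\le zm\le2\ell.\tag{3}$$

### 3.1 Randomisation

We use Fristedt's conditioning device [8], applied to the differences of the parts as in [2]. Admissible partitions with $k$ parts correspond bijectively to vectors $(G_1,\dots,G_k)$ of nonnegative integers, through $G_j=\lambda_j-\lambda_{j+1}-q_{k-j}$. Under this bijection,
$$Y(x)=Q(k-x)+\rho_k(x),\qquad\rho_k(x)=\sum_{x<j\le k}G_j .$$
The weight of the partition is $s(k)+X_k$, where $X_k=\sum_{j\le k}jG_j=\|\rho_k\|$. Let $p(r,k)$ be the number of vectors with $X_k=r$. It is nondecreasing in both arguments.

Under $\mathbb P$, let the $G_j$ be independent with $\mathbb P(G_j\ge r)=e^{-zjr}$ for integers $r\ge0$. Put
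$$Z_k=\prod_{j\le k}(1-e^{-zj})^{-1},\qquad W_k=e^{z(n-s(k))}Z_k .$$
Each vector with $X_k=r$ has probability $e^{-zr}/Z_k$. So for any function $\psi$ of the partition,
$$\sum_{\lambda\in\Lambda_n,\ K=k}\psi=W_k\,\mathbb E[\psi;\ X_k=n-s(k)].\tag{4}$$

The variable $\xi_j=zjG_j$ has mean $zj\,h(zj)$ and variance $w(zj)$. For $x\ge0$ we have $\mathbb P(\xi_j>x)\le e^{-\max(x,zj)}\le e^{-x/2}e^{-zj/2}$. Hence $\eta_j=\xi_j+\mathbb E\xi_j$ satisfies
$$\sum_{j\le k}\mathbb E\big[\eta_j^2e^{\eta_j/4}\big]\le C\sum_{j\le k}e^{-zj/2}\le 2C\min(k,1/z).\tag{5}$$

### 3.2 The cost of an atypical length

Put $L(x)=\int_0^x\omega(zy)\,dy$ and
$$B(k)=\omega(T)(k-\kappa)-L(k)+L(\kappa)=\frac1z\int_I|zk-t|\,h(t)\,dt\ \ge0,\tag{6}$$
where $I$ is the interval with endpoints $T$ and $zk$.

**Lemma 5.** There is an absolute $\ell_0$ such that, if $\ell\ge\ell_0$, then $W_k/|\Lambda_n|\le Cn^3e^{-B(k)}$ for all $k\ge1$.

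*Proof.* Take $\ell_0\ge2$. Then $\ell\le\kappa\le n$, and $1/z\le n$ by (3). Let $k_0=\lfloor\kappa\rfloor$ and $X=X_{k_0}$. The function $yh(zy)$ decreases from $1/z$, so comparison with its integral gives
$$m-1/z\le\mathbb EX\le m .$$
The variance of $zX$ lies between $c\ell$ and $C\ell$. By (5), the third absolute central moments of its summands add up to at most $C\ell$. The Berry–Esseen error is therefore $O(\ell^{-1/2})$. Choosing first $C_0$ and then $\ell_0$ large, we get
$$\mathbb P(m-C_0/z\le X\le m)\ge\ell^{-1/2}.$$

There are at most $n$ integers $r\in[0,m]$. Since $m\le n-s(k_0)$, each satisfies $p(r,k_0)\le p(n-s(k_0),k_0)\le|\Lambda_n|$. Hence
$$|\Lambda_n|\ge cn^{-3/2}e^{zm}Z_{k_0}.$$
As $\omega$ decreases, $\log Z_k\le L(k)$ and $\log Z_{k_0}\ge L(\kappa)-L(1)$. Here $L(1)\le1+\log(n+1)$.

Finally, $R$ is a subgradient of $s$ at $\kappa$, so
$$z(n-s(k))\le zm-\omega(T)(k-\kappa).$$
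Combining these estimates proves the lemma. ∎

The last inequality uses only the convexity of $s$. This is why no regularity of the gaps is needed.

**Lemma 6.** If $0<\delta\le1$ and $z\|\Phi_k-\Phi_\kappa\|\ge\delta\ell$, then $B(k)\ge c\delta^2\ell$.

*Proof.* Let $t_*=z\ell=\min(T,1)$ and $a=\min I$. The hypothesis gives
$$\delta t_*\le\int_Ith(t)\,dt\le e^{-a/2}\min(|I|,2).$$
So $d=\frac12\delta t_*e^{a/2}$ is at most $\min(|I|,1)$. Restricting the integral in (6) to $[a,a+d]$ gives
$$zB(k)\ge\tfrac12d^2h(a+d)=\tfrac18\delta^2t_*^2\,e^ah(a+d).$$
If $T\ge1$, then $e^ah(a+d)\ge e^{-1}$. If $T<1$, then $a+d\le2T$, so $h(a+d)\ge c/T$. In both cases $zB(k)\ge c\delta^2t_*$. ∎

### 3.3 Concentration at a fixed length

**Lemma 7.** Let $V=z\|\rho_k-\Phi_k\|$, let $\ell'\ge\min(k,1/z)$, and let $0<\delta\le1$. Then $\mathbb P(V>\delta\ell')\le Ce^{-c\delta^2\ell'}$.

*Proof.* By Cauchy–Schwarz,
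$$z\,\mathbb E\|\rho_k-\mathbb E\rho_k\|\le\sum_{i\le k}\Big(\sum_{j\ge i}\frac{w(zj)}{j^2}\Big)^{1/2}\le C\sum_{i\le k}\frac{e^{-zi/4}}{\sqrt i}\le C'\sqrt{\ell'}.$$
Next, $\mathbb E\rho_k(x)\ge\Phi_k(x+1)$ and $\|\mathbb E\rho_k\|\le\|\Phi_k\|$. Therefore
$$z\|\mathbb E\rho_k-\Phi_k\|\le2z\int_0^1\Phi_k=2z\int_0^k\min(y,1)h(zy)\,dy\le2\int_0^k\frac{e^{-zy/2}}{\sqrt y}\,dy\le C\sqrt{\ell'}.$$
So $\mathbb EV\le C\sqrt{\ell'}$.

We now use Yurinskii's martingale argument [14]. The variable $V$ is $1$-Lipschitz in each $\xi_j$, so its $j$th Doob martingale difference is at most $\eta_j$ in absolute value. Using $e^x\le1+x+x^2e^{|x|}$ and (5), for $0<u\le1/4$ we get
$$\mathbb Ee^{uV}\le\exp\big(Cu\sqrt{\ell'}+Cu^2\ell'\big)\le C'e^{C'u^2\ell'}.$$
Apply Markov's inequality with $u$ a small absolute multiple of $\delta$. ∎

### 3.4 Completion of the proof

We may assume $\ell\ge\ell_0$, since otherwise the bound is trivial for large $C$. Let $\lambda\in\Lambda_n$ have $k$ parts. Since $Q$ is monotone and $Y$ and $F_n$ have the same area,
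$$\|Q(k-\cdot)-Q(\kappa-\cdot)\|=|s(k)-s(\kappa)|=|X_k-m|\le\|\rho_k-\Phi_\kappa\|.$$
Thus $\|Y-F_n\|\le2\|\rho_k-\Phi_\kappa\|$. By (3), (4) and Lemma 5,
$$\nu_n(\|Y-F_n\|>\varepsilon m)\le Cn^3\sum_{k\le n}e^{-B(k)}\,\mathbb P\big(z\|\rho_k-\Phi_\kappa\|>\varepsilon\ell/4\big).$$

If $z\|\Phi_k-\Phi_\kappa\|\ge\varepsilon\ell/8$, Lemma 6 bounds the $k$th term by $e^{-c\varepsilon^2\ell}$. Otherwise $J(zk)/z\le3\ell$, so $\min(k,1/z)\le6\ell$, and the event forces $V>\varepsilon\ell/8$. Lemma 7 with $\ell'=6\ell$ then bounds the term by $Ce^{-c\varepsilon^2\ell}$. This proves the inequality.

For the second assertion, define
$$g_n(t)=zF_n(t/z)=zQ\big((T_n-t)/z\big)+\big(\omega(t)-\omega(T_n)\big)_+ .\tag{7}$$
The first term is at most $zR=\omega(T_n)$ and vanishes for $t\ge T_n$. So
$$g_n\le\omega,\qquad z^2n=\|g_n\|\le\pi^2/6.\tag{8}$$
If $\ell=1/z$, this gives $\ell\ge c\sqrt n$. If $\ell=\kappa$, then $zR\ge\omega(1)$, so
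$$n\le\kappa R+\kappa/z\le C\kappa\,Q(\kappa+1)=e^{o(\kappa)}.$$
In both cases $\log n=o(\ell)$. ∎

## 4. Theorem 2: sufficiency

By Theorem 1, it suffices to check that $\log Q_k=o(k)$ and to find the limit of the rescaled $F_n$. Note that
$$R_n/\kappa_n=\omega(T_n)/T_n,\tag{9}$$
and that $\omega(T)/T$ decreases from $\infty$ to $0$.

**Case (a).** By (9), $T_n\to T_q$. By (7), (8) and dominated convergence, $g_n(t)\to(\omega(t)-qt)_+$ pointwise and in $L^1$. This includes $q=0$, where the first term of (7) is at most $\omega(T_n)\to0$. Hence $z\sqrt n\to\theta_q$, and $n^{-1/2}F_n(\sqrt n\,\cdot)\to f_q$ in $L^1$. Also
$$\ell_n/\sqrt n\to\min(T_q,1)/\theta_q>0.\tag{10}$$

**Cases (b) and (c).** Whenever $Q_k/k\to\infty$, (9) gives $T_n\to0$ and $\omega(T_n)\sim\log(R/\kappa)$. Therefore
$$m\sim\frac\kappa z=\frac{\kappa R}{\omega(T_n)}\sim\frac{\kappa R}{\log(R/\kappa)}.\tag{11}$$
Both $F_n$ and $Q(x_n-\cdot)$ have area $n$ and dominate $Q(\kappa-\cdot)$, so
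$$\|F_n-Q(x_n-\cdot)\|\le2m.\tag{12}$$

In case (b), $\log Q(x)=O(\log x)$, and Karamata's theorem [1] gives $xQ(x)/s(x)\to\alpha+1$. So $m=o(n)$ by (11). Moreover,
$$\frac{x_n}nQ(x_n-tx_n)\to(\alpha+1)(1-t)_+^\alpha .$$
The claim follows from Scheffé's lemma and (12).

In case (c), the first condition forces $x-t\Delta(x)>0$ eventually, for each $t$. Hence $x(\log s)'=x/\Delta(x)\to\infty$. Since $Q(x)\ge s(x)/x$, it follows that $\log Q(x)/\log x\to\infty$. Thus (11) applies, with $\log(R/\kappa)\sim\log R$.

The second condition says that $Q(x)/\log Q(x)=o(s(x)/x)$. Taking right limits gives $R/\log R=o(s(\kappa)/\kappa)$, so $m=o(n)$.

The same condition gives $\log Q\le2\log s$ eventually, and hence $x(\log s)'=o(\log s)$. Integration yields $\log Q(x)\le 2\log s(x)=x^{o(1)}$. In particular $\log Q(x)=o(x)$ and $\Delta(x)\to\infty$.

Finally, with $a_n=\Delta(x_n)$,
$$\frac{a_n}nQ(x_n-ta_n)=\frac{Q(x_n-t\Delta(x_n))}{Q(x_n)}\to e^{-t}.$$
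Scheffé's lemma and (12) complete the proof. ∎

## 5. Theorem 2: necessity

Suppose that $f$ is a limit shape, with scaling $a_n\to\infty$.

### Step 1. We have $\log Q_k=o(k)$.

The ratio $\lambda_1/n$ is the area of the rescaled diagram over $[0,1/a_n]$. It therefore tends to $0$ in probability.

Suppose the claim fails. Then $s(k)e^{-\delta k}$ is unbounded for some $\delta>0$. Its record values give infinitely many $k$ with
$$s(k)\ge e^{\delta k},\qquad Q_k=s(k)-s(k-1)\ge(1-e^{-\delta})s(k).$$
For these $k$ take $n=Ms(k)$, where $M$ is a fixed integer with $1-1/M\ge e^{-\delta/2}$.

The number $p(r,j)$ counts the lattice points in the simplex $\{G_i\ge0,\ \sum_{i=2}^jiG_i\le r\}$. Comparing volumes gives
$$\frac{r^{j-1}}{j!(j-1)!}\le p(r,j)\le\frac{(r+j^2)^{j-1}}{j!(j-1)!}.$$
Therefore
$$\nu_n(K<k)\le\frac{k\,p(n,k-1)}{p(n-s(k),k)}\le\frac{k^3}n\Big(1+\frac{k^2}n\Big)^ke^{\delta k/2}\to0 .$$
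But $K\ge k$ implies $\lambda_1\ge Q_k\ge(1-e^{-\delta})n/M$. This is a contradiction, which proves the claim.

Theorem 1 now gives the deterministic statement
$$\frac{a_n}nF_n(a_n\,\cdot)\to f\quad\text{in }L^1.\tag{13}$$
By monotonicity, $\|F_n-F_{n'}\|=|n-n'|$. So (13) also holds for real $n\to\infty$ if we set $a_n=a_{\lfloor n\rfloor}$. In Steps 2–4, $n$ is real.

### Step 2. The ratio $Q_k/k$ converges in $[0,\infty]$.

The point $(\kappa_n,R_n)$ traverses all of $\Gamma$. By (9), it is enough to show that the continuous function $n\mapsto T_n$ converges in $[0,\infty]$. Suppose it does not.

Consider any sequence $n\to\infty$ along which $T_n\to T\in(0,\infty)$. By (7), (8) and Helly's theorem, $g_n$ converges in $L^1$ along a subsequence to a nonincreasing function $g$. This function has support $[0,T]$, and $g(t)=\log(1/t)+O(1)$ as $t\downarrow0$. By (13) and convergence of types, $f(x)=\zeta g(\zeta x)/\|g\|$ for some $\zeta>0$. Consequently
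$$A_f:=\sup(\operatorname{supp}f)\cdot\lim_{x\downarrow0}\frac{f(x)}{\log(1/x)}=\frac T{\|g\|}.$$
The number $A_f$ depends only on $f$. Hence $z^2n\to T/A_f$ along the whole sequence, and
$$\frac{s(\kappa_n)}{\kappa_n^2}=\frac{z^2n-J(T_n)}{T_n^2}\to u(T):=\frac{T/A_f-J(T)}{T^2}.\tag{14}$$

Put $v(T)=\omega(T)/T-2u(T)$. Both $u$ and $v$ are real analytic on $(0,\infty)$. The function $u$ is nonconstant, because $Tu(T)\to1/A_f$ as $T\to\infty$. The function $v$ is not identically zero, because $Tv(T)\to\infty$ as $T\to0$. So we can choose
$$\liminf T_n<T'<T''<\limsup T_n$$
such that $u(T')\ne u(T'')$ and $v$ has no zero in $[T',T'']$.

Suppose $x$ is not an integer, $(x,Q(x))=(\kappa_n,R_n)$, and $T_n\in[T',T'']$. By (9), (14) and compactness,
$$x\,\frac d{dx}\frac{s(x)}{x^2}=\frac{Q(x)}x-\frac{2s(x)}{x^2}=v(T_n)+o(1).$$
Thus $s(\kappa_n)/\kappa_n^2$ is monotone, always in the same direction, on every sufficiently late interval of values of $n$ on which $T_n$ stays in $[T',T'']$.

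However, $T_n$ crosses $[T',T'']$ arbitrarily late in both directions. By (14), the increments of $s(\kappa_n)/\kappa_n^2$ over the two kinds of crossing tend to $\pm(u(T'')-u(T'))$. These limits have opposite signs, a contradiction.

If the limit of $Q_k/k$ is finite, we are in case (a). From now on assume $Q_k/k\to\infty$. Then $T_n\to0$ and (11) holds.

### Step 3. We have $m_n=o(n)$.

Put $\sigma(n)=s(\kappa_n)/n=1-m_n/n$. Suppose that, for some $\mu\in(0,1/4]$, the set $N=\{n:\sigma(n)\le1-\mu\}$ is unbounded.

Let $n\to\infty$ in $N$, and put $d=\kappa_{2n}-\kappa_n$. Convexity gives $dR_n\le2n$, while $\mu n\le m_n\le\kappa_nR_n/\omega(T_n)$. Hence $d=o(\kappa_n)$.

Since $T_{2n}\to0$, the definition of $\Phi$ gives
$$\int_{\kappa_{2n}/2}^\infty F_{2n}\ge c\,m_{2n}\ge c\mu n .$$
With (13), this forces $\kappa_{2n}=O(a_{2n})$. So $d=o(a_{2n})$, and (13) gives
$$s(\kappa_{2n})-s(\kappa_n)=\int_0^dQ(\kappa_{2n}-x)\,dx\le\int_0^dF_{2n}=o(n).$$

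We have shown that $\sigma(2n)=\sigma(n)/2+o(1)$ as $n\to\infty$ in $N$. In particular, $2n\in N$ for all large $n\in N$. Iterating from one large $n_1\in N$ gives $\sigma(2^jn_1)\to0$. Since $s(\kappa_n)$ is nondecreasing, $\sigma(n)\to0$ along all real $n$. Thus $m/s(\kappa)\to\infty$.

Let $H(x)=\log(s(x)/x^2)$. Then $H(x)\to\infty$ and $H(x)\le\log(Q(x)/x)$. Applying (11) at the points $(x,Q(x))$ of $\Gamma$ gives
$$\frac{xQ(x)}{s(x)H(x)}\to\infty .$$
So $xH'(x)=xQ(x)/s(x)-2\ge2H(x)$ for large noninteger $x$, and hence $H(x)\ge cx^2$. This contradicts Step 1.

### Step 4. Either (b) or (c) holds.

This step uses the standard functional-equation argument of de Haan's theory; see [1, Ch. 3]. By Step 3, (12) and (13),
$$s(x_n-ta_n)/n\to\Psi(t):=\int_t^\infty f\qquad(t\ge0).$$
The function $\Psi$ is continuous, and it is strictly decreasing while positive. Let $\psi$ be its inverse on $(0,1)$. Then
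$$(x_n-x_{yn})/a_n\to\psi(y)\qquad(0<y<1).\tag{15}$$
For $y,y'\in(0,1)$, divide $x_{yn}-x_{yy'n}$ first by $a_n$ and then by $a_{yn}$. Comparing the limits shows that
$$\frac{a_{yn}}{a_n}\to r(y)=\frac{\psi(yy')-\psi(y)}{\psi(y')}>0 .$$
The function $r$ is continuous and multiplicative, so $r(y)=y^\gamma$. Here $\gamma\ge0$, since otherwise $a_{2^j}\to0$. We obtain
$$\psi(yy')=\psi(y)+y^\gamma\psi(y').\tag{16}$$

*Suppose $\gamma>0$.* Exchanging $y$ and $y'$ in (16) gives $\psi(y)=\tau(1-y^\gamma)$ for some $\tau>0$. The locally bounded function $d_n=x_n/a_n$ satisfies
$$d_n=(2^{-\gamma}+o(1))\,d_{n/2}+\psi(1/2)+o(1),$$
so $d_n\to\tau$. By (15), $x_{yn}/x_n\to y^\gamma$. Thus $s$ is regularly varying with index $1/\gamma$. By the monotone density theorem [1, Theorem 1.7.2], $Q$ is regularly varying with index $\alpha=1/\gamma-1$. Since $Q(x)/x\to\infty$, we have $\alpha\ge1$. This is case (b).

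*Suppose $\gamma=0$.* After multiplying $a_n$ by a constant, (16) gives $\psi(y)=\log(1/y)$. Since $a_{yn}\sim a_n$, (15) extends to all $y>0$. Inverting it gives
$$s(x_n+ta_n)/n\to e^t\qquad(t\in\mathbb R).$$
These functions of $t$ are convex, so their one-sided derivatives converge locally uniformly:
$$a_nQ(x_n+ta_n)/n\to e^t .$$
Taking $t=0$ shows that $a_n\sim\Delta(x_n)$, and the first condition of (c) follows. Step 3 and (11), applied at the points $(x,Q(x))$, give $xQ(x)/s(x)=o(\log Q(x))$. This is the second condition. ∎

### Proof of Corollary 3

Suppose $Q_k/k\to q$. The function $f_q$ is uniformly continuous on $[x_0/2,\infty)$. So there is $\delta>0$ such that every nonincreasing $g$ with $\|g-f_q\|\le\delta$ satisfies $\sup_{x\ge x_0}|g-f_q|\le\varepsilon$. The bound $e^{-c\sqrt n}$ now follows from Theorem 1, case (a) of Section 4, and (10).

Conversely, (2) makes $f_q$ a limit shape with $a_n=\sqrt n$. Since $f_q$ is unbounded, Theorem 2 shows that $Q_k/k$ tends to some finite $q'$, and then $f_{q'}=f_q$. Near zero, $f_q(x)=\omega(\theta_qx)/\theta_q-qx$. The logarithmic singularity gives $\theta_{q'}=\theta_q$, and hence $q'=q$. ∎

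## 6. Proof of Theorem 4

In this section $T=T_q$ and $b=q+h(T)$, and constants need not be absolute. Recall that $T_n\to T$ and $z\sim\theta_q/\sqrt n$.

By Lemma 5 and (6), $\nu_n(|K-\kappa|>\kappa/2)\to0$. So we consider only $|k-\kappa|\le\kappa/2$. Write $y=\sqrt z\,(k-\kappa)$ and
$$A_n(y)=z\int_\kappa^{\kappa+y/\sqrt z}(Q(x)-R)\,dx .$$
This function is convex and nonnegative, and $A_n(0)=0$.

In our range, $\log Z_k-L(k)$ changes by $O(z)$ when $k$ changes by one. So, for some $C_n$ independent of $k$,
$$W_k=C_n\exp\big(-A_n(y)-B(k)+O(z+z|k-\kappa|)\big).\tag{17}$$
By (6), $B(k)\ge cy^2$, and $B(k)=h(T)y^2/2+o(1)$ for bounded $y$.

### 6.1 A local limit estimate

Let $M$ be a centred Gaussian process on $(0,T)$ with covariance $h(\max(t,t'))-h(T)$. Let $S=\int_0^TM$, and let $\phi$ be the density of $S$. Put
$$M_k(t)=\sqrt z\,(\rho_k-\mathbb E\rho_k)(t/z),\qquad S_k=z^{3/2}(X_k-\mathbb EX_k).$$
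Fix finitely many $t_i\in(0,T)$ and $u_i\in\mathbb R$, and set $V_k=\sum u_iM_k(t_i)$ and $V=\sum u_iM(t_i)$. If $zk\to T$, Lyapunov's theorem gives $(V_k,S_k)\Rightarrow(V,S)$. Indeed, the covariances are Riemann sums, and the third absolute moments add up to $O(\sqrt z)$.

For an integer $r$, put $\bar r=z^{3/2}(r-\mathbb EX_k)$. Fourier inversion gives
$$z^{-3/2}\,\mathbb E[e^{iV_k};X_k=r]=\frac1{2\pi}\int_{|v|\le\pi z^{-3/2}}e^{-iv\bar r}\,\mathbb Ee^{iV_k+ivS_k}\,dv.\tag{18}$$
Let $d=\lfloor t_0/z\rfloor$, where $t_0=\min(T/3,\min_it_i)$. The variables $G_1,\dots,G_d$ do not enter $V_k$. For $|u|\le\pi$,
$$|\mathbb Ee^{iujG_j}|^{-2}=1+\frac{\sin^2(uj/2)}{\sinh^2(zj/2)},\qquad\sum_{j\le d}\sin^2(uj/2)\ge c\min(d^3u^2,d).$$
The inequality follows from $\sin x\ge2x/\pi$ when $|u|\le\pi/d$, and from the Dirichlet kernel formula otherwise.

The integrand in (18) is therefore at most $\exp(-c\min(v^2,1/z))$ in modulus. Hence (18) is uniformly bounded. It also tends to $\phi(x)\,\mathbb E[e^{iV}\mid S=x]$ whenever $zk\to T$ and $\bar r\to x$.

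Now take $r=n-s(k)$. We have $\mathbb EX_k=J(zk)/z^2+O(1/z)$, and $zQ(x)\to qT$ for $x\sim\kappa$. So $\bar r=-bTy+o(1)$ for bounded $y$. Combining (4), (17) and (18),
$$\sum_{\lambda\in\Lambda_n,\ K=k}e^{iV_k}=C_nz^{3/2}\,e^{-A_n(y)}D_n(y).\tag{19}$$
Here $|D_n(y)|\le Ce^{-cy^2}$, and locally uniformly in $y$,
$$D_n(y)\to e^{-h(T)y^2/2}\,\phi(-bTy)\,\mathbb E[e^{iV}\mid S=-bTy].\tag{20}$$

### 6.2 Condition (ii) implies (i) and the stated limits

By monotonicity, (ii) holds locally uniformly in $y$. Hence $R-Q(\kappa)=o(\sqrt\kappa)$ and $A_n(y)\to qy^2/2$.

Fix $t\in(0,T)$ and let $y$ be bounded. Then
$$\sqrt z\,\big(Q(k-t/z)-Q(\kappa-t/z)\big)=qy+o(1),\qquad\sqrt z\,(\mathbb E\rho_k-\Phi_\kappa)(t/z)=h(T)y+o(1).$$
So on the event $K=k$,
$$\sqrt z\,(Y-F_n)(t/z)=by+M_k(t)+o(1).$$

Multiply (19) by $e^{iuy}$, sum over $k$, and apply dominated convergence. This shows that, under $\nu_n$, the pair $(\sqrt z(K-\kappa),M_K)$ converges in finite-dimensional distributions to $(\eta,M)$ conditioned on $S+bT\eta=0$. Here, before conditioning, $\eta\sim N(0,1/b)$ is independent of $M$.

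The process $\Xi=b\eta+M$ has covariance $q+h(\max(t,t'))$, and the condition reads $\int_0^T\Xi=0$. Using $\omega(T)=qT$, we find
$$\operatorname{Cov}\Big(\Xi(t),\int_0^T\Xi\Big)=\chi(t),\qquad\operatorname{Cov}\Big(\eta,\int_0^T\Xi\Big)=T,\qquad\operatorname{Var}\int_0^T\Xi=qT^2+2J(T)=2\theta_q^2 .$$
Gaussian conditioning gives the stated limits, and hence (i).

### 6.3 Condition (i) implies (ii)

Take $V_k=0$. The limit in (20) is then a positive multiple of $e^{-\gamma y^2/2}$ for some $\gamma>0$.

Since $A_n$ is monotone on each half-line, (19) shows that for $y_0\ge1$ the mass of $\{y>y_0\}$ is at most $Ce^{-cy_0^2}$ times the mass of $\{0<y\le1\}$. The same holds on the left. So $\sqrt z(K-\kappa)$ is tight. By (i), every subsequence has a further subsequence along which it has a normal limit, with one fixed variance $\sigma^2>0$.

Along such a subsequence, $A_n(y_0)$ is bounded for each $y_0$. Suppose instead that it tends to infinity along a further subsequence, with $y_0>0$, say. Convexity gives $A_n(2y_0)-A_n(y_0)\ge A_n(y_0)\to\infty$. Then $[2y_0,3y_0]$ has negligible mass compared with $[0,y_0]$, which is impossible for a normal limit.

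We may therefore assume that $A_n\to A$ locally uniformly. By (19), $e^{-A(y)-\gamma y^2/2}$ is proportional to a normal density with variance $\sigma^2$. Since $A\ge0=A(0)$, we get
$$A(y)=q'y^2/2,\qquad q'=\sigma^{-2}-\gamma .$$
This limit does not depend on the subsequence, so $A_n\to A$ along the full sequence. Convexity then gives, locally uniformly,
$$\sqrt z\,\big(Q(\kappa+y/\sqrt z)-R\big)\to q'y .$$

We have $\kappa_{n+1}-\kappa_n\le s(\kappa_{n+1})-s(\kappa_n)\le1$, so every large $x$ is within distance one of some $\kappa_n$. Since $z\kappa\to T$, condition (ii) follows with $q'$ in place of $q$. Summing it along the iterates of $x\mapsto x+\sqrt x$ shows that $q'=q$. ∎

## 7. Random gaps

Here the gaps are sampled first and then held fixed.

**Corollary 8.**

1. In the model of [2, §6.2], where the gaps are generated by a random walk in a random environment, (2) holds for almost every gap sequence. This includes the case $\varkappa=1$, which is left there as a conjecture.
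2. Let $q_1,q_2,\dots$ be i.i.d. Almost surely, a limit shape exists if and only if $\mathbb Eq_1<\infty$. If $0<\mathbb Eq_1<\infty$, then almost surely condition (i) of Theorem 4 holds if and only if $\mathbb Eq_1^2<\infty$.

*Proof.* In part 1, Solomon's law of large numbers shows that $Q_k/k$ converges almost surely to a finite constant, as noted in [2, §6.2]. Apply Corollary 3.

In part 2, a finite mean gives case (a) of Theorem 2. If the mean is infinite, then $Q_k/k\to\infty$, and Kesten's theorem (see [11]) gives $\limsup q_k/Q_k=\infty$ almost surely. This excludes (b) and (c), since each implies $Q_{k+1}/Q_k\to1$.

If $\mathbb Eq_1^2<\infty$, Chow's theorem on delayed sums [3] gives
$$\max_{0\le j\le\sqrt k}|Q_{k+j}-Q_k-j\,\mathbb Eq_1|=o(\sqrt k)\quad\text{almost surely.}$$
Concatenating finitely many such windows gives (ii). If $\mathbb Eq_1^2=\infty$, the Borel–Cantelli lemma shows that $q_k/\sqrt k$ is almost surely unbounded, so (ii) fails. ∎
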